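\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}[1]{\mathbf 1_{[#1]}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\eps}{\varepsilon}

\title{Depth of vertices in random recursive graphs:\\ profile, height and hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be the random graph on $n$ vertices in which each new vertex sends $m\ge2$ edges to uniformly chosen older vertices. We determine its depth profile, both for the graph distance and for the directed distance to the root. For explicit constants $\alpha$ and $\Lambda$, the fraction of vertices with depth greater than $t$ is asymptotically
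\[
\Psi\big(\Xi\,\Lambda^{t-t_n}\big),\qquad t_n=\alpha\ln n+\tfrac32\log_\Lambda\ln n,
\]
where $\Psi$ is a deterministic function and $\Xi$ is a non-degenerate random variable. Typical depths therefore have bounded fluctuations and remain dependent, unlike those in random recursive trees. The height of $G_n$ is $t_n+\log_m\ln n+O_p(1)$. The vertices of largest degree, however, have asymptotically independent Gaussian depths with variance of order $\ln n$, which carries a theorem of Eslava from trees to graphs.

The proofs rest on a Poisson approximation for the number of paths that stay above a barrier in the plane of time and logarithmic label.
\end{abstract}

\section{Introduction}

Random recursive graphs, also called uniform attachment graphs or uniform recursive dags, are the many-parent version of random recursive trees \cite{DL,DJ}. Fix $m\ge1$ and write $[n]:=\{1,\dots,n\}$. Each vertex $j\ge2$ owns $m$ \emph{slots}, and each slot points to a uniform element of $[j-1]$, independently of all other slots. The multigraph $G_n$ has vertex set $[n]$ and an edge from the owner of each slot to its target. Vertex $1$ is the root, and $\deg_n(v)$ is the in-degree of $v$. The \emph{depth} $h_n(v)$ is the length of a shortest path from $v$ to the root in $G_n$. We treat two cases together. In the \emph{undirected case} a path may use edges in either direction, and in the \emph{directed case} it must follow their orientation.

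For $m=1$ the two notions agree and are well understood. A uniform vertex has Gaussian depth with mean and variance $\ln n$ \cite{Dev,Mah}. Eslava \cite{Esl} showed that the depths of several uniform vertices are asymptotically independent. She also showed that the vertices of largest degree, whose degrees are described in \cite{AE}, have independent Gaussian depths. Lodewijks \cite{Lod} added their labels and mutual distances. The height is known up to a tight error \cite{AF}.

Much less is known for $m\ge2$, where depth is a minimum over exponentially many overlapping paths. Devroye and Janson \cite{DJ} proved that the directed depth of vertex $n$ and the directed height are both asymptotic to $\alpha\ln n$, and identified $\alpha$. We know of no finer result, nor of a first-order constant for the undirected depth. In the related preferential attachment model with finite variance degrees, first-order asymptotics for typical distances and for the diameter were found only recently \cite{HZ,DGLZ}. Engel and Lodewijks \cite{EL} extended the results of \cite{AE,Esl,Lod} to $m\ge2$, with depth replaced by the length of a greedy path. They leave shortest paths aside, remarking that the coalescent construction used in these works does not seem suited to them.

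In this work we find the limit law of the whole depth profile, the height up to a tight error, and the joint law of the depths of the hubs. For $m\ge2$ the profile is a travelling wave of bounded width. Its position has a random shift that is common to all vertices.

Our method adapts the barrier technique for extremes of branching random walks \cite{AR,HS,Aid,BDZ}, where a correction with coefficient $3/2$ and a derivative martingale \cite{LS,BK} are familiar. Those theorems do not apply directly. The undirected exploration has two types of vertices, and in both cases the paths merge as they approach the root, so that $G_n$ is far from a tree there. As in \cite{HZ}, we count paths after conditioning on neighbourhoods of their two ends. The merging is then confined to the neighbourhood of the root, where it produces the random shift.

\medskip\noindent{\bf Notation.} From now on $m\ge2$. Positive constants $c,C$ may change from line to line, and $C_a$ may also depend on $a$. We write $O_p(1)$ for a tight sequence. Given an integer parameter $r$, we write $o_r(1)$ for a quantity that tends to $0$ as $r\to\infty$, uniformly over all $n$ with $r\le(\ln n)^{1/4}$. A \emph{path} has distinct vertices and includes the choice of a slot for each edge; in the directed case its labels decrease. Distances, balls and geodesics refer to the case under consideration. Finally, $V,V_1,V_2,\dots$ are independent uniform elements of $[n]$, independent of the graph.

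\subsection{Statement of results}

For $0<b<1$ let
\[
\Lambda(b):=\frac{m+\sqrt{m^2-4mb(1-b)}}{2b(1-b)}\quad\text{(undirected case)},\qquad
\Lambda(b):=\frac m{1-b}\quad\text{(directed case)}.
\]
The function $\ln\Lambda(b)$ is strictly convex, and $b/\ln\Lambda(b)$ has a unique maximiser $\beta\in(0,1)$. Set
\[
\Lambda:=\Lambda(\beta),\qquad \alpha:=\frac{\beta}{\ln\Lambda},\qquad t_n:=\alpha\ln n+\frac32\log_\Lambda\ln n .
\]
For $m=2$ we have $\alpha\approx0.332$ in the undirected case. In the directed case $\alpha\approx0.373$ is the constant of \cite{DJ}. Our main result concerns the profile
\[
F_n(t):=\frac1n\#\{v\in[n]:h_n(v)>t\}.
\]

\begin{theorem}\label{thm:profile}
There are random variables $Z$ and $\Xi$ with values in $(0,\infty)$, where $\Xi$ is a function of $(G_n)_{n\ge1}$ and has unbounded support, such that, with $\Psi(x):=\E e^{-xZ}$,
\[
\sup_{t\in\mathbb Z}\big|F_n(t)-\Psi\big(\Xi\Lambda^{t-t_n}\big)\big|\to0\quad\text{in probability}.
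\]
\end{theorem}

The variable $Z$ is of derivative martingale type and is defined on the local limit of $G_n$. The variable $\Xi$ is the limit of a weighted count of the vertices at depth $r$, as $r\to\infty$. Both are constructed in Section~\ref{sec:main}.

\begin{corollary}\label{cor:typical}
For fixed $k$, uniformly in the integers $t,s_1,\dots,s_k$,
\begin{align*}
\Pp\big(h_n(V_i)>s_i,\ i\in[k]\big)&=\E\prod_{i=1}^k\Psi\big(\Xi\Lambda^{s_i-t_n}\big)+o(1),\\
\Pp\big(h_{n+1}(n+1)>t+1\big)&=\E\big[\Psi\big(\Xi\Lambda^{t-t_n}\big)^m\big]+o(1).
\end{align*}
In particular $h_n(V)=t_n+O_p(1)$, and $h_n(V_1)$ and $h_n(V_2)$ are not asymptotically independent.
\end{corollary}

\begin{theorem}\label{thm:height}
We have $\max_{v\in[n]}h_n(v)=t_n+\log_m\ln n+O_p(1)$.
\end{theorem}

For the last result let $v^{(1)},v^{(2)},\dots$ be the vertices of $G_n$ ranked by decreasing degree, with ties broken uniformly at random. Put
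\[
\theta:=1+\frac1m,\qquad \mu:=1-\frac1{(m+1)\ln\theta},\qquad \sigma^2:=\frac1{(m+1)^2\ln\theta}.
\]
Let $P_1>P_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $\theta^{-x}\ln\theta$. Let $(N_i)_{i\ge1}$ be independent standard Gaussian variables, independent of these points.

\begin{theorem}\label{thm:hubs}
Let $n\to\infty$ along a sequence on which $\log_\theta n-\lfloor\log_\theta n\rfloor\to\eps\in[0,1]$. Then, in the sense of finite-dimensional distributions,
\[
\left(\deg_n(v^{(i)})-\lfloor\log_\theta n\rfloor,\ \frac{h_n(v^{(i)})-\alpha\mu\ln n}{\alpha\sigma\sqrt{\ln n}}\right)_{i\ge1}\longrightarrow\big(\lfloor P_i+\eps\rfloor,N_i\big)_{i\ge1}.
\]
\end{theorem}

For $m=1$ the depth of a hub fluctuates both through its label and through its path to the root \cite{Lod}. For $m\ge2$ only the first source survives. The limit laws of the degrees and labels are those obtained in \cite{EL} for the variant with distinct parents; the new part of Theorem~\ref{thm:hubs} is the depth.

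\subsection{Paper overview}

Section~\ref{sec:outline} states the three intermediate results, Lemmas~\ref{lem:barrier} and~\ref{lem:good} and Proposition~\ref{prop:poisson}, and expresses path counts through a random walk. Section~\ref{sec:walk} contains the estimates for this walk and the proofs of the two lemmas. The proposition is proved in Section~\ref{sec:poisson}, and the main results in Section~\ref{sec:main}.

\section{Outline for the proof of Theorem \ref{thm:profile}}\label{sec:outline}

Throughout, $n$ is large and $t=t(n)$ is an integer such that $t-t_n$ is bounded. Constants may depend on this bound. Put
\[
s:=\Lambda^{t-t_n},\qquad D:=t\ln\Lambda-\beta\ln n,\qquad\text{so that}\qquad e^D=s(\ln n)^{3/2}\asymp t^{3/2}.
\]
For a label $z>0$ and a time $0\le k\le t$, define the \emph{level} and the \emph{excess} by
\[
Y(z,k):=\beta\ln(z/n)+k\ln\Lambda,\qquad u(z,k):=Y(z,k)-D\I{k>t/2},
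\]
and let $\rho_k:=\min(k,t-k)$. A path from $V$ starts near level $0$, and the root has level $D$ at time $t$. We often use
\begin{equation}\label{eq:label}
z^\beta=e^{u(z,k)}\Lambda^{t-k}e^{-D\I{k\le t/2}}\ \ge\ e^{u(z,k)}\Lambda^{(t-k)/2}.
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $\mathcal E_a$ be the event that some path $(\pi_0,\pi_1,\dots)$ from $V$ to $1$, of length at most $t$, has $u(\pi_k,k)<-a$ for some $k$. Then $\lim_{a\to\infty}\limsup_n\Pp(\mathcal E_a)=0$.
\end{lemma}

A path of length at most $t-j$ ends with excess at most $-j\ln\Lambda$, for fixed $j$ and large $n$. So the lemma implies
\begin{equation}\label{eq:lowertight}
\lim_{j\to\infty}\limsup_n\Pp(h_n(V)\le t-j)=0 .
\end{equation}

Away from its ends, a short path stays well above the barrier. For a large integer $r$ put
\[
I_r:=[r^{1/3},r^{2/3}],\qquad x(w):=\beta\ln(w/n)+r\ln\Lambda,\qquad y(w):=\beta\ln w-r\ln\Lambda .
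\]
Thus $x(w)=u(w,r)$ and $y(w)=u(w,t-r)$. A path $(\pi_r,\dots,\pi_\ell)$, indexed by time, is \emph{good} if
\[
x(\pi_r),\,y(\pi_\ell)\in I_r,\qquad 0\le t-r-\ell\le r^{1/4},\qquad u(\pi_k,k)\ge\rho_k^{1/4}\quad(r\le k\le\ell).
\]

\begin{lemma}\label{lem:good}
The following holds with probability tending to one as $n\to\infty$ and then $r\to\infty$. Deleting the first $r$ and the last $r$ edges from any path from $V$ to $1$ of length at most $t$ leaves a good path.
\end{lemma}

It remains to count good paths, for which we introduce a random walk.

\subsection{Random walk approach to path counts}

A step has \emph{type} $\dn$ if it decreases the label, and $\up$ otherwise. In the directed case only the type $\dn$ exists. A step of type $\tau'$ that follows a step of type $\tau$ can use one of $\kappa(\tau,\tau')$ slots, where $\kappa(\up,\dn)=m-1$ and $\kappa=m$ otherwise. Consider a sequence $\mathbf z=(z_k,\dots,z_\ell)$ of positive reals with an initial type $\tau_k$, and let $\tau_i$ be the type of the step into $z_i$. Its \emph{weight} is
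\[
\omega(\mathbf z):=\prod_{i=k+1}^{\ell}\frac{\kappa(\tau_{i-1},\tau_i)}{\max(z_{i-1},z_i)} .
\]
For a sequence $\pi$ of distinct integers, define $p(\pi)$ in the same way with denominators $\max(\pi_{i-1},\pi_i)-1$. With initial type $\dn$, this is the expected number of paths in $G_n$ with vertex sequence $\pi$.

Let $\vartheta_\dn:=1-\beta$ and $\vartheta_\up:=\beta$. The matrix with entries $\kappa(\tau,\tau')/\vartheta_{\tau'}$ has Perron root $\Lambda$. Let $\varphi>0$ be a right eigenvector. Let $(\tau_i)$ be the Markov chain with transition probabilities
\[
\frac{\kappa(\tau,\tau')\varphi(\tau')}{\Lambda\,\vartheta_{\tau'}\varphi(\tau)},
\]
and let $\varpi$ be its stationary law. Given the chain, let $\ln z_i$ move in the direction $\tau_i$ by an independent exponential amount of rate $\vartheta_{\tau_i}$. \emph{The walk} is the level process $Y_i:=Y(z_i,i)$, and we write $u_i:=u(z_i,i)$. Its stationary drift is $\ln\Lambda-\beta\Lambda'(\beta)/\Lambda$, which vanishes by the choice of $\beta$. We denote its asymptotic variance by $\varsigma^2>0$.

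A comparison of the one-step densities gives, for every event $E$,
\begin{equation}\label{eq:m21}
\int\omega(\mathbf z)\mathbf 1_E\,dz_{k+1}\cdots dz_\ell=\E\Big[e^{Y_\ell-Y_k}\frac{\varphi(\tau_k)}{\varphi(\tau_\ell)};\,E\Big].
\end{equation}
If the endpoint $z_\ell$ is fixed instead, we obtain
\begin{equation}\label{eq:m21b}
\int\omega(\mathbf z)\mathbf 1_E\,dz_{k+1}\cdots dz_{\ell-1}=\frac\beta{z_\ell}\,e^{Y_\ell-Y_k}\sum_{\tau}\frac{\varphi(\tau_k)}{\varphi(\tau)}\,q(\tau;E),
\end{equation}
where $q(\tau;E)$ is the density of $Y_\ell$ at $Y(z_\ell,\ell)$ on the event $E\cap\{\tau_\ell=\tau\}$. The next lemma converts sums over labels into such integrals.

\begin{lemma}\label{lem:round}
Let $\pi_k,\dots,\pi_\ell$ be distinct positive integers and let $z_i\in[\pi_i,\pi_i+1)$. Then $\mathbf z$ and $\pi$ have the same step types, $0\le Y(z_i,i)-Y(\pi_i,i)<1$, and $p(\pi)\ge\omega(\mathbf z)$. The ratio $p(\pi)/\omega(\mathbf z)$ is at most
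\begin{enumerate}
\item[(i)] $C(\ell-k)^4$ in all cases;
\item[(ii)] $C(1+a)^4$ if $\ell\le t$ and all excesses of $\pi$ are at least $-a$;
\item[(iii)] $1+Ce^{-cr}$ if $\ell\le t-r$ and all excesses of $\pi$ are non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex is the younger end of at most two edges. So the ratio lies between $1$ and $\prod_{\pi_i\ge2}\big(\frac{\pi_i+1}{\pi_i-1}\big)^2$. Over $N$ distinct integers this product is $O(N^4)$, which proves (i). If the excesses are at least $-a$, then $\pi_i\ge e^{c(t-i)-a/\beta}$ by \eqref{eq:label}. This gives (iii). It also gives (ii), since all but $O(1+a)$ of the labels exceed $e^{c(t-i)/2}$.
\end{proof}

Read backwards from $(Y_\ell,\tau_\ell)$, a trajectory has the same density, up to the factor $\varpi(\tau_\ell)/\varpi(\tau_k)$, as a trajectory of another centred walk with variance $\varsigma^2$. We call it the \emph{reversed walk}. The densities of both walks are bounded. Hence, if $N_k(w)$ is the number of $k$-step paths from $w$ to $1$, then \eqref{eq:m21b} and Lemma~\ref{lem:round}(i) give
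\begin{equation}\label{eq:crude}
\E N_k(w)\le Ck^4\Lambda^kw^{-\beta},\qquad \sum_{w}w^{\beta-1}\E N_k(w)\le Ck^4\Lambda^k .
\end{equation}
For the second bound we integrate the starting label over $[w,w+1)$ and use that the reversed walk has total mass one.

\subsection{Poisson approximation for good paths}

The following definition describes the law of $G_n$ after some of its slots have been revealed.

\begin{definition}
An \emph{$r$-frame} consists of a set $X\subset[n]$, disjoint subsets $X_0,A,S\subset X$, and a set of \emph{free} slots, with the following properties.
\begin{enumerate}
\item[(a)] The \emph{sources} $w\in A$ satisfy $x(w)\in I_r$, and the \emph{sinks} $w\in S$ satisfy $y(w)\in I_r$.
\item[(b)] All slots of vertices outside $X$ are free. A source $w$ has $m$ or $m-1$ free slots, and accordingly has type $\tau_w=\dn$ or $\tau_w=\up$. In the directed case it has $m$.
\item[(c)] $\Lambda^{-r}\sum_{w\in X}w^{\beta-1}\le r^5$.
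\end{enumerate}
The free slots are sampled independently, a slot of $j$ being uniform on $[j-1]\setminus X_0$.
\end{definition}

Let $d(w)$ be the number of free slots of a sink $w$, and define
\begin{align*}
Z(A)&:=\sum_{w\in A}\varphi(\tau_w)\,x(w)e^{-x(w)},\\
\Xi(S)&:=\frac{\sqrt{2/\pi}\,\beta\Lambda}{\varsigma^3\alpha^{3/2}(\Lambda-1)}\sum_{w\in S}\Big(\frac{\varpi(\dn)}{\varphi(\dn)}+\frac{d(w)}m\frac{\varpi(\up)}{\varphi(\up)}\Big)\frac{y(w)e^{y(w)}}w .
\end{align*}
The term with $\up$ is absent in the directed case. Since $e^{y(w)}/w=\Lambda^{-r}w^{\beta-1}$, condition (c) gives $\Xi(S)\le Cr^6$. A \emph{link} is a good path from $A$ to $S$ that uses only free slots and has no interior vertex in $X$.

\begin{proposition}\label{prop:poisson}
Let $r$ be large and $r\le(\ln n)^{1/4}$. Uniformly over $r$-frames, the number $N$ of links satisfies
\[
\E N=(1+o_r(1))\,sZ(A)\Xi(S),\qquad \big|\Pp(N=0)-e^{-\E N}\big|\le(1+Z(A))\,e^{-r^{1/6}} .
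\]
\end{proposition}

We use the proposition twice. With a frame built by hand, it bounds the upper tail of the depth. With the frame formed by the $r$-balls around $V_1$, $V_2$ and the root, it gives the first two moments of $F_n(t)$.

\section{Paths above a barrier via random walk estimates}\label{sec:walk}

The walk and the reversed walk are driven by a finite Markov chain with positive transition probabilities. Given the chain, their increments are independent, and each is a constant plus or minus an exponential variable. Both therefore have the following standard properties, for every initial type.
\begin{enumerate}
\item[(W1)] For some function $\chi$ of the type, $Y_k+\chi(\tau_k)$ is a martingale whose increments have conditional variances between $c$ and $C$. Donsker's theorem holds with variance $\varsigma^2$, and $\Pp(|Y_k-Y_0|\ge x)\le Ce^{-c\min(x,x^2/k)}$.
\item[(W2)] Given that a level is crossed at a given step, the overshoot is dominated by a constant plus an exponential variable.
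\item[(W3)] The density of $Y_k-Y_0$ on $\{\tau_k=\tau\}$ is at most $Ck^{-1/2}$. It differs from $\varpi(\tau)$ times the $N(0,\varsigma^2k)$ density by $o(k^{-1/2})$, uniformly.
\end{enumerate}
For (W3), condition on the types. Then $Y_k-Y_0$ is a constant plus a difference of independent gamma variables, whose shapes obey a central limit theorem.

\begin{lemma}\label{lem:ballot}
The following hold for both walks.
\begin{enumerate}
\item[(i)] If $Y_0=x\ge0$ and $E_k:=\{Y_0,\dots,Y_k\ge0\}$, then $\Pp(E_k)\le C(1+x)k^{-1/2}$ and $\E[Y_k;E_k]\le C(1+x)$.
\item[(ii)] Consider the event that a $k$-step trajectory stays above $b$ for its first $\lfloor k/4\rfloor$ steps and above $b'$ for its last $\lfloor k/4\rfloor$ steps. On this event, the density of going from $b+x$ to $b'+y$, where $x,y\ge0$, is at most $C(1+x)(1+y)k^{-3/2}$.
\item[(iii)] If $Y_0\in[-a,0]$ and $E:=\{Y_0,\dots,Y_r\ge-a\}$, then
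\[
\E[1+|Y_r|;E]\le C_a,\qquad \E\big[1+|Y_r|;E,\ Y_r\notin[2r^{1/3},r^{2/3}/2]\big]\le C_ar^{-1/6}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the exit time from $[0,h]$, where $h\ge x$ is large. Optional stopping for the martingale in (W1) and for its square, together with (W2), gives
\begin{equation}\label{eq:exit}
\Pp(Y_T>h)=\frac{x+O(1)}{h+O(1)},\qquad \E T\le C(1+x)h .
\end{equation}
The first bound in (i) follows from $\Pp(E_k)\le\Pp(Y_T>h)+\E T/k$ with $h=\sqrt k$. The second follows by stopping the martingale when the walk first falls below $0$. For (ii), apply (i) to the first quarter and to the reversed last quarter, and apply (W3) in between. Part (iii) follows from (i) and the tail bound in (W1).
\end{proof}

The first step in the next proof follows the usual route to limit theorems for conditioned walks; see, e.g., \cite{DW}.

\begin{lemma}\label{lem:sharp}
Let $t-2r\le\ell\le t-r$ and $x,y\in[r^{1/3}/2,r^{2/3}]$. Start the walk at time $r$ with excess $x$. Let $q^\pm$ be the density of arriving at time $\ell$ with excess $y$ and type $\tau$, on the event
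\[
E^+:=\{u_k\ge-r^{1/4}\text{ for all }k\},\qquad E^-:=\{u_k\ge\rho_k^{1/4}+1\text{ and }z_k\le n\text{ for all }k\},
\]
respectively. Then $q^\pm=(1+o_r(1))\sqrt{2/\pi}\,\varsigma^{-3}\varpi(\tau)\,xy\,t^{-3/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Y_0=x$, where $x\to\infty$ and $x=o(\sqrt k)$. We claim that, weakly,
\begin{equation}\label{eq:ray}
\frac{\varsigma\sqrt{\pi k/2}}{x}\;\Pp\Big(\frac{Y_k}{\varsigma\sqrt k}\in dv,\ E_k\Big)\longrightarrow ve^{-v^2/2}\,dv\qquad(v>0).
\end{equation}
Take $h=\eps\varsigma\sqrt k$ in \eqref{eq:exit}. The walk exits at the top with probability $(1+o(1))x/h$, and $\Pp(T>\sqrt\eps\,k)\le C\sqrt\eps\,x/\sqrt k$. Suppose that it exits at the top by time $\sqrt\eps\,k$. By (W1) and (W2), the rescaled walk then behaves as a Brownian motion started at $\eps$ and run for a time in $[1-\sqrt\eps,1]$. By the reflection principle, the endpoint of this motion, on the event that it stays positive, has density $\eps\sqrt{2/\pi}\,ve^{-v^2/2}$ up to an error $o(\eps)$ in $L^1$. Let $k\to\infty$ and then $\eps\to0$.

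\emph{Step 2.} Cut the trajectory into two outer parts of $k:=\lfloor(1-\delta)t/2\rfloor$ steps each and a middle part, which contains the time $t/2$. Apply \eqref{eq:ray} to the first part and to the reversed last part, noting that $r^{1/4}=o(x)$ and $r^{1/4}=o(y)$. For an upper bound on $q^+$, drop the barrier in the middle part and use (W3). Since $D=o(\sqrt t)$, letting $r\to\infty$ and then $\delta\to0$ gives the asymptotic value
\[
\varpi(\tau)\,\frac{2xy}{\pi\varsigma^3(t/2)^{3/2}}\int_0^\infty v^2e^{-v^2}dv=\sqrt{2/\pi}\,\varsigma^{-3}\varpi(\tau)\,xy\,t^{-3/2}.
\]
For a lower bound, keep only trajectories whose middle part has both ends above $\eps\sqrt t$. A violation of the barrier occurs in one half of the middle part. Apply Doob's inequality to that half and (W3) to the other. The violating middle parts then have density at most $C(\delta/\eps^2)(\delta t)^{-1/2}$. This is negligible as $\delta\to0$, and letting $\eps\to0$ proves the claim for $q^+$.

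\emph{Step 3.} We bound $q^+-q^-$. Let $T$ be the first time at which $u_T<T^{1/4}+1$. If $T\le t/2$, then by Lemma~\ref{lem:ballot}(ii) the rest of the trajectory has density at most $CT^{1/4}y\,t^{-3/2}$ on $E^+$. By Lemma~\ref{lem:ballot}(i) we have $\Pp(r+k<T\le t/2)\le Cx/\sqrt k$. Hence $\E[T^{1/4};T\le t/2]\le C(r^{1/4}+x^{1/2})=o_r(1)\,x$.

Dips after time $t/2$ are treated in the same way with the reversed walk. For a dip at a time $T\le3t/4$, we apply Lemma~\ref{lem:ballot}(ii) to the earlier part with the lower of the two barriers. This adds $D$ to the factor $\rho_T^{1/4}$, which is harmless because $D\le C\rho_T^{1/4}$ there.

Finally, $z_k>n$ means that $Y_k>k\ln\Lambda$. By (W1) and Lemma~\ref{lem:ballot}(ii), this has total density at most $Ce^{-cr}y\,t^{-3/2}$ over $k\le t/2$. Over $k>t/2$ it has density at most $Ce^{-ct}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:barrier}}

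For integers $a\ge0$ and $0\le k\le t$, let $N_2$ count the paths from $V$ to $1$ of length at most $t$ whose smallest excess is attained at time $k$ and lies in $[-a-1,-a)$. Let $N_1$ count the $k$-step paths from $V$ whose excesses are all at least $-a-1$ and whose last excess is below $-a$. Then $\Pp(N_2>0)\le\min(\E N_1,\E N_2)$.

We have $Y(V,0)\le0$ and $\E e^{-Y(V,0)}\le1/(1-\beta)$. Lemma~\ref{lem:round}(ii), \eqref{eq:m21} and Lemma~\ref{lem:ballot}(ii) give
\[
\E N_1\le C(1+a)^5e^{-a}\times\begin{cases}(1+k)^{-3/2},&k\le t/2,\\ \gamma_k:=1+D\I{k\le3t/4},&k>t/2.\end{cases}
\]
In the second line we used $e^D\le Ct^{3/2}$. The barrier on the last quarter was taken to be $-a-1$ if $k\le3t/4$, and $D-a-1$ otherwise.

Let $k>t/2$. By \eqref{eq:m21b} and Lemma~\ref{lem:ballot}(ii), the continuations that reach the root at time $t-j$ have weight at most $C(1+a)e^{a}\Lambda^{-j}(1+t-j-k)^{-3/2}$. Summing over $0\le j\le t-k$ gives
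\[
\E N_2\le C(1+a)^6\gamma_k(1+t-k)^{-3/2}.
\]
We now use $\min(\E N_1,\E N_2)\le(\E N_1)^{1/4}(\E N_2)^{3/4}$. For an integer $a_0$,
\[
\Pp(\mathcal E_{a_0})\le C\sum_{a\ge a_0}(1+a)^6e^{-a/4}\Big(1+\sum_{t/2<k\le t}\gamma_k(1+t-k)^{-9/8}\Big).
\]
The inner sum is at most $C(1+Dt^{-1/8})\le C$, and the lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:good}}

By Lemma~\ref{lem:barrier} it suffices to consider paths whose excesses are all at least $-a$, for a fixed $a$. Such a path has length $t-j$ with $0\le j\le a/\ln\Lambda$, and the excesses at both of its ends lie in $[-a,0]$. By Lemma~\ref{lem:round}(ii) and \eqref{eq:m21b}, the expected number of these paths without a good middle part is at most $C_ae^D$ times the corresponding density for the walk.

Cut the walk at the times $r$ and $\ell=t-j-r$, and let $x$ and $y$ be the excesses there. By Lemma~\ref{lem:ballot}(ii), the middle part has density at most $C_a(1+|x|)(1+|y|)t^{-3/2}$. Suppose that $x$ and $y$ both lie in $[2r^{1/3},r^{2/3}/2]$ and that $r$ is large. Then the path can fail to be good only if the walk lies in $E^+\setminus E^-$, which has density $o_r(1)\,xy\,t^{-3/2}$ by Lemma~\ref{lem:sharp}. Now integrate over $x$ and $y$, applying Lemma~\ref{lem:ballot}(iii) to the first part and to the reversed last part. The expected number is at most $C_a(r^{-1/6}+o_r(1))$.\qed

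\section{Proof of Proposition \ref{prop:poisson}}\label{sec:poisson}

Put $\eta:=e^{-r^{1/5}}$. We first check that the exclusion of $X_0$ is harmless. By (c) we have $|X\cap[j]|\le r^5\Lambda^rj^{1-\beta}$. So a free slot of a vertex $j$ on a good path hits a given allowed target with probability $(1+O(r^5\Lambda^rj^{-\beta}))/(j-1)$. By \eqref{eq:label}, the errors along a good path sum to at most $Cr^5e^{-r^{1/4}}+e^{-ct}=o_r(1)$. Together with Lemma~\ref{lem:round}(iii), this shows that the expected counts of links, and of parts of links, agree with the corresponding integrals of $\omega$ up to a factor $1+o_r(1)$.

\medskip\noindent{\bf A product bound.} For $r\le k\le t-r$ and $u=u(z,k)\ge0$, define
\[
f(z,k):=\rho_k^{3/2}(1+u)e^{-u},\qquad f^*(z,k):=\rho_k^{3/2}(1+u)e^{u}/z .
\]
For $k<k'$, the total weight of the sequences from $(z,k)$ to $(z',k')$ with non-negative excesses is at most
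\begin{equation}\label{eq:product}
Cf(z,k)f^*(z',k').
\end{equation}
To see this, use \eqref{eq:m21b}. If $k$ and $k'$ lie on the same side of $t/2$, it suffices that the density is bounded. Otherwise there is an extra factor $e^D\le Ct^{3/2}$. If $k\le t/4$ and $k'\ge3t/4$, it is cancelled by Lemma~\ref{lem:ballot}(ii). In the remaining cases it is at most $C\rho_k^{3/2}\rho_{k'}^{3/2}$.

By \eqref{eq:label}, $u\ge0$ implies $u\le\ln z$, $z\ge e^{c(t-k)}$ and $e^u\le z^\beta\Lambda^{-(t-k)/2}$. In particular $\sum_{w\in\pi}(1+\ln w)w^{\beta-1}\le C$ for every good path $\pi$. For large $r$ and every good $\pi$ it follows that
\begin{equation}\label{eq:small}
\sum_{k=r}^{t-r}\ \sup_{z:\,u(z,k)\ge\rho_k^{1/4}}f(z,k)\le\eta,\qquad \sum_{k=r}^{t-r}\ \sum_{w\in\pi:\,u(w,k)\ge0}f^*(w,k)\le\eta .
\end{equation}

\medskip\noindent{\bf The mean.} Fix $w\in A$, $w'\in S$ and $\ell=t-r-j$ with $0\le j\le r^{1/4}$. The end excesses are $x=x(w)$ and $y=y(w')-j\ln\Lambda=(1+o_r(1))y(w')$. A last step of type $\up$ has $d(w')$ choices of slot instead of $m$. With this adjustment, \eqref{eq:m21b} and Lemma~\ref{lem:sharp} show that $E^+$ and $E^-$ both have weight
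\begin{equation}\label{eq:mainterm}
(1+o_r(1))\,\frac{\beta}{w'}\,e^{D+y-x}\varphi(\tau_w)\Big(\frac{\varpi(\dn)}{\varphi(\dn)}+\frac{d(w')}m\frac{\varpi(\up)}{\varphi(\up)}\Big)\frac{\sqrt{2/\pi}\,xy}{\varsigma^3t^{3/2}} .
\end{equation}
Every link corresponds to sequences in $E^+$. Conversely, rounding down a sequence in $E^-$ gives the vertex sequence of a possible link, unless an interior label falls in $X$ or two interior labels coincide. We bound the weight of these exceptions by cutting at the offending times and using \eqref{eq:product}. Note that $ff^*=\rho_k^3(1+u)^2/z$.

For a label in $X$, write $1/z=z^{\beta-1}z^{-\beta}$ and use (c), \eqref{eq:label} and $u\ge\rho_k^{1/4}$. Relative to $f(w,r)f^*(w',\ell)$, the weight is at most
\[
Cr^5e^{-r^{1/4}/2}\sum_{k=r}^{t-r}\rho_k^3\,\Lambda^{r-(t-k)}e^{D\I{k\le t/2}}\le\eta .
\]
For equal labels at times $k<k'$, the relative weight is at most
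\[
C\sum_{k\le t-r}(t-k)^7\sum_{i\ge e^{c(t-k)}}\frac{(1+\ln i)^4}{i^2}\le\eta .
\]
As $f(w,r)f^*(w',\ell)$ is at most $Cr^3$ times \eqref{eq:mainterm}, the exceptions are negligible. Now sum \eqref{eq:mainterm} over $w$, $w'$ and $j$, using $e^y=e^{y(w')}\Lambda^{-j}$ and $e^Dt^{-3/2}=(1+o(1))s\alpha^{-3/2}$. This gives the formula for $\E N$.

\medskip\noindent{\bf Overlaps.} Fix a possible link $\pi$, and write $\pi'\sim\pi$ if the possible link $\pi'$ shares a vertex with $\pi$. Let
\[
K:=\sum_{w\in A}f(w,r)\le Cr^{3/2}Z(A),\qquad K^*:=\sum_{w'\in S}\sum_{\ell}f^*(w',\ell)\le Cr^{3/2}\Xi(S),
\]
where $\ell$ runs over the allowed arrival times. Cutting $\pi'$ at one shared vertex and using \eqref{eq:product} and \eqref{eq:small}, we get
\begin{equation}\label{eq:b1}
\sum_{\pi'\sim\pi}\Pp(\pi')\le C(\eta K^*+K\eta+K\eta^2K^*).
\end{equation}

Next let $\pi'\sim\pi$ be different from $\pi$ and compatible with it. Cut $\pi'$ at every vertex that it shares with $\pi$. Each piece is either an edge of $\pi$ or a \emph{detour}, which uses no slot of $\pi$. So $\Pp(\pi'\mid\pi)$ is the product of the probabilities of the detours. There is at least one detour, because $\pi$ contains only one source and one sink. We bound each detour by \eqref{eq:product}, with the times at which $\pi'$ makes it, and sum over its ends as follows.
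\begin{itemize}
\item The first detour starts at a source off $\pi$, or at some $(\pi_k,k)$ reached by following $\pi$. These choices contribute at most $K$ and $\eta$, respectively.
\item Between two detours, $\pi'$ enters $\pi$ at some vertex and time, follows it for zero or more steps in one of two directions, and leaves. Since $\pi'$ is good, \eqref{eq:small} bounds the sum over these choices by $2\eta^2$.
\item The last detour ends at a sink off $\pi$, or ends on $\pi$, in which case the rest of $\pi'$ is determined. These choices contribute at most $K^*$ and $\eta$, respectively.
\end{itemize}
If there is only one detour, the term $KK^*$ does not occur, since $\pi'\sim\pi$. Summing over the number $i$ of detours, for large $r$ we find
\begin{equation}\label{eq:b2}
\sum_{\pi'\sim\pi,\ \pi'\ne\pi}\Pp(\pi'\mid\pi)\le C\eta(K+K^*+\eta)+(K+\eta)(K^*+\eta)\sum_{i\ge2}C^i(2\eta^2)^{i-1}.
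\end{equation}
Both \eqref{eq:b1} and \eqref{eq:b2} are at most $\Delta:=C\eta r^9(1+Z(A))$.

The presence of $\pi$ is independent of the family of all $\pi'\not\sim\pi$, because these use other slots. In this situation the Chen--Stein bound \cite[Theorem 1]{AGG} states that
\[
|\Pp(N=0)-e^{-\E N}|\le\frac1{\E N}\sum_\pi\Pp(\pi)\Big(\sum_{\pi'\sim\pi}\Pp(\pi')+\sum_{\pi'\sim\pi,\ \pi'\neq\pi}\Pp(\pi'\mid\pi)\Big).
\]
The right-hand side is at most $2\Delta\le(1+Z(A))e^{-r^{1/6}}$ for large $r$.\qed

\section{Proof of Theorems \ref{thm:profile}, \ref{thm:height} and \ref{thm:hubs}}\label{sec:main}

Let $\hat h(v):=h_v(v)$ be the depth of $v$ at its birth, so that $h_n(v)\le\hat h(v)$. The first slots form a random recursive tree, in which the depth $d_j$ of $j$ satisfies $\E2^{d_j}=j$. A union bound gives
\begin{equation}\label{eq:rrt}
\Pp\big(\max_{j\le M}\hat h(j)>5\ln M\big)\le1/M\qquad(M\ge2).
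\end{equation}

\begin{lemma}\label{lem:tail}
For all large $r\le(\ln n)^{1/4}$ we have $\Pp(h_n(V)>t_n+Cr)\le e^{-r^{1/7}}$. Consequently,
\begin{equation}\label{eq:tail}
\Pp\big(\hat h(v)>t_v+x\big)\le C\big(x^{-2}+(\ln v)^{-2}\big)\qquad(x\ge1,\ v\ge3).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\lceil t_n\rceil$. Among the labels with $y(w)\in[r^{1/3},2r^{1/3}]$, choose a deterministic set $S$ with $r\le\Lambda^{-r}\sum_{w\in S}w^{\beta-1}\le r+1$. This is possible because each term is at most one and their total exceeds $e^{r^{1/3}}$. Then $\Xi(S)\ge cr^{4/3}$. By \eqref{eq:rrt}, all sinks have depth at most $Cr$, except with probability $e^{-cr}$.

To find sources, reveal $g:=\lceil\sqrt r\rceil$ generations of out-edges from $V$. From each of the $m^g$ endpoints, follow first slots until reaching a vertex with $x(w)\le2r^{1/3}$, giving up after $2r/\alpha$ steps. Up to negligible rounding, each step lowers the logarithm of the label by an independent standard exponential variable. Outside an event of probability $Ce^{-\sqrt r}$, the following hold.
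\begin{itemize}
\item We have $V\ge ne^{-\sqrt r}$, and all labels in generation $g$ exceed $ne^{-2r^{3/4}}$.
\item All vertices found are distinct and exceed $\sqrt n$.
\item At least $m^g/4$ of the lines stop with $x(w)\in[r^{1/3},2r^{1/3}]$. Indeed, each line does so independently with probability at least $1/2$.
\end{itemize}
Among these stopping vertices we can choose $A$ with $1\le Z(A)\le2$. Let $X$ consist of $S$ and all vertices found, let $X_0=\emptyset$, and declare the unrevealed slots free. This is an $r$-frame. By Proposition~\ref{prop:poisson} there is a link, except with probability $e^{-cr^{4/3}}+3e^{-r^{1/6}}$. Joining the three parts gives $h_n(V)\le t+Cr$.

For \eqref{eq:tail}, note that $\hat h(v)\le1+h_{v-1}(w)$, where the first parent $w$ of $v$ is uniform on $[v-1]$ and independent of $G_{v-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile} and Corollary \ref{cor:typical}}

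Consider the following branching process with positions in $(0,1]$. The ancestor has a uniform position and type $\dn$. An individual of type $\tau$ at $z$ has $\kappa(\tau,\dn)$ children of type $\dn$, at independent uniform positions in $(0,z)$. In the undirected case it also has children of type $\up$, at the points of a Poisson process with intensity $m\,dz'/z'$ on $(z,1]$.

Fix $r$ and $M$, and condition on $G_M$. The $r$-balls around $V_1$ and $V_2$, with labels divided by $n$, converge in law to the first $r$ generations of two independent copies of this process. This is the uniform case of the local limit in \cite{BBCS}. It follows by exploring one vertex at a time. A slot of $j$ is uniform on $[j-1]$, and the owners of the slots that point to a vertex near $zn$ converge to the stated Poisson process.

An individual at $z$ in generation $r$ has level $x=\beta\ln z+r\ln\Lambda$. The mean measure of lines of descent is $\omega$, restricted to positions at most one, so \eqref{eq:m21} applies. Define
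\[
Z_r:=\sum_{\text{generation }r}\varphi(\tau)\,xe^{-x}\I{x\in I_r},\qquad R_r:=\sum_{\text{generation }r}(1+|x|)e^{-x}\I{x\notin I_r}.
\]

\begin{lemma}\label{lem:Z}
In probability, $R_r\to0$ and $Z_r\to Z$, where $0<Z<\infty$ almost surely.
\end{lemma}

\begin{proof}
The sum of $\varphi(\tau)e^{-x}$ over generation $r$ is a non-negative supermartingale with finite mean. By the maximal inequality, all individuals have level at least $-a$ with probability at least $1-Ce^{-a}$. On this event $R_r$ has mean at most $C_ar^{-1/6}$, by Lemma~\ref{lem:ballot}(iii). Hence $R_r\to0$.

Let $Z_r^a$ be the sum of $\varphi(\tau)(x+\chi(\tau)+a+C_0)e^{-x}$ over those individuals of generation $r$ whose line of descent stays above $-a$. For a large constant $C_0$, (W1) and (W2) show that $Z_r^a$ is a non-negative supermartingale, since the discarded children contribute a non-negative amount in mean. So $Z_r^a$ converges to a finite limit. On the event above, $|Z_r^a-Z_r|\le C_a(R_r+r^{-1/3}Z_r^a)$. Thus $Z_r$ converges to a finite limit $Z$.

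Fix $\eps>0$. By Lemmas~\ref{lem:tail} and~\ref{lem:barrier} we can choose $t$ and $a$ so that, with probability at least $1-\eps$ for large $n$, there is a geodesic from $V$ to $1$ of length at most $t$ with all excesses at least $-a$. Reveal the $r$-ball around $V$. This changes the probability of each remaining edge by a factor $1+O_p(1/n)$. By Lemma~\ref{lem:round}(ii), \eqref{eq:m21b} and Lemma~\ref{lem:ballot}(ii), the conditional probability that such a geodesic exists is, for large $n$, at most $C_a\sum(1+|x(w)|)e^{-x(w)}$. Here the sum runs over the vertices at distance $r$ from $V$, and $C_a$ does not depend on $r$. Letting $n\to\infty$, we obtain
\[
1-\eps\le\E\min\big(1,C_a(Z_r+R_r)\big).
\]
Letting $r\to\infty$ gives $\Pp(Z=0)\le\eps$.
\end{proof}

Let $\Psi_r(x):=\E e^{-xZ_r}$. By Lemma~\ref{lem:Z}, $\Psi_r\to\Psi$ uniformly, and $\Psi$ is a decreasing homeomorphism from $[0,\infty]$ onto $[0,1]$.

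\begin{proof}[Proof of Theorem \ref{thm:profile}]
Fix $r$ and $k\in\{1,2\}$. We explore $G_n$ from the root and from $\{V_1,\dots,V_k\}$. In the undirected case, let $X_0$ be the set of vertices at distance less than $r$ from one of these, and reveal all slots with owner or target in $X_0$. In the directed case, let $X_0$ be the set of vertices of depth less than $r$. Reveal all slots that point to $X_0$, and all slots of vertices at distance less than $r$ from $\{V_1,\dots,V_k\}$. In both cases, let $X$ be the union of the $r$-balls, and define
\[
A:=\{w\text{ at distance }r\text{ from }\{V_1,\dots,V_k\}:x(w)\in I_r\},\qquad S:=\{w:h_n(w)=r,\ y(w)\in I_r\}.
\]
Given the exploration, the unrevealed slots are independent and uniform on the older vertices outside $X_0$.

With probability tending to one as $n\to\infty$, the balls around the $V_i$ are disjoint trees. By Lemma~\ref{lem:barrier} they also avoid the ball around the root. By \eqref{eq:crude} and Markov's inequality, condition (c) fails with probability at most $C/r+o(1)$. So we have an $r$-frame, with probability tending to one as $n\to\infty$ and then $r\to\infty$.

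The sinks have labels at most $M_r:=\lceil(\Lambda^re^{r^{2/3}})^{1/\beta}\rceil$, and each $h_n(w)$ is eventually constant in $n$. Hence $\Xi(S)$ equals, with probability tending to one, a function $\Xi_r$ of $(G_n)_{n\ge1}$. Moreover, $\Xi_r$ agrees with a function of $G_M$ with probability tending to one as $M\to\infty$. By local convergence, $Z(A)$ converges in law to a sum of $k$ independent copies of $Z_r$, independent of $\Xi_r$.

If there is a link, then $\min_{i\le k}h_n(V_i)\le t$. Conversely, suppose that this minimum is at most $t$, and take a geodesic that attains it. Its middle part joins the two spheres of radius $r$, uses only unrevealed slots and has no interior vertex in $X$. So it is a link, outside the exceptional event of Lemma~\ref{lem:good}.

Pass to a subsequence along which $s$ converges, and denote the limit again by $s$. We have $F_n(t)^k=\Pp(\min_{i\le k}h_n(V_i)>t\mid G_n)$. Proposition~\ref{prop:poisson} therefore gives, for measurable functions $\psi_r$ with values in $[0,1]$,
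\[
\lim_{r\to\infty}\limsup_n\big|\E[F_n(t)^k\psi_r(\Xi_r)]-\E[\Psi_r(s\Xi_r)^k\psi_r(\Xi_r)]\big|=0 .
\]
Use this with $k=2$, $\psi_r=1$, and with $k=1$, $\psi_r(x)=\Psi_r(sx)$. Since $\Psi_r\to\Psi$ uniformly, we get
\[
\lim_{r\to\infty}\limsup_n\E\big[\big(F_n(t)-\Psi(s\Xi_r)\big)^2\big]=0 .
\]
As $F_n(t)$ does not depend on $r$, the sequence $\Psi(s\Xi_r)$ is Cauchy in $L^2$. Thus $\Xi_r$ converges in probability to some $\Xi\in[0,\infty]$, and $F_n(t)\to\Psi(s\Xi)$ along the subsequence. Since $\Xi_r$ depends neither on $t$ nor on the subsequence, $F_n(t)-\Psi(\Xi\Lambda^{t-t_n})\to0$ in probability whenever $t-t_n$ is bounded.

Now \eqref{eq:lowertight} forces $\Xi<\infty$ almost surely, and Lemma~\ref{lem:tail} forces $\Xi>0$. Uniformity over $t\in\mathbb Z$ follows by monotonicity.

It remains to show that $\Xi$ is unbounded. Choose $t$ with $\Pp(h_n(V)\le t)\ge3/4$ for large $n$. By Lemma~\ref{lem:good}, for every large $r$ and then all large $n$, the distance from $V$ to $[M_r]$ is at most $t-r$ with probability at least $1/2$. This distance is independent of $G_{M_r}$. Let $B$ be the event that all slots of $G_{M_r}$ point to the root, which has positive probability. Then $\Pp(h_n(V)\le t-r+1\mid B)\ge1/2$, and therefore $\E[1-\Psi(C\Lambda^{-r}\Xi)\mid B]\ge1/2$ with $C$ independent of $r$. If $\Xi$ were bounded, this would fail for large $r$.
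\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typical}]
Given $G_n$, the depths $h_n(V_i)$ are independent with tail function $F_n$, and $h_{n+1}(n+1)-1$ is the minimum of $m$ such depths. Both formulas thus follow from Theorem~\ref{thm:profile}. The covariance of $\I{h_n(V_1)>t}$ and $\I{h_n(V_2)>t}$ is $\mathrm{Var}\,\Psi(s\Xi)+o(1)$. This stays away from zero because $\Xi$ is not constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:height}}

\emph{Upper bound.} We use the layered induction of \cite{ABKU}. Fix a large $x$, let $n_0:=n^{\alpha/5}$, and put
\[
B_k:=\{v\in[n]:\hat h(v)>t_n+x+k\}.
\]
By \eqref{eq:rrt}, $B_0$ contains no vertex $v\le n_0$ with probability $1-o(1)$. For $n_0<v\le n2^{-i}$, \eqref{eq:tail} gives $\Pp(v\in B_0)\le C((x+i)^{-2}+(\ln n)^{-2})$. Apply Markov's inequality on each dyadic scale and sum over $i\le\log_2n$. With probability at least $1-C/x-o(1)$, the statement
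\begin{equation}\label{eq:layer}
|B_k\cap[j]|\le p_kj+(\ln n)^2\qquad\text{for all }j\le n
\end{equation}
holds for $k=0$ and $p_0:=1/8$.

A vertex $v$ lies in $B_{k+1}$ only if all its slots point into $B_k\cap[v-1]$, a set determined by $G_{v-1}$. If \eqref{eq:layer} holds for $j=v-1$, this has conditional probability at most
\[
2^{m-1}\big(p_k^m+((\ln n)^2/(v-1))^m\big).
\]
The second terms sum to $o(1)$ over $v>n_0$. By Chernoff's bound, \eqref{eq:layer} therefore passes from $k$ to $k+1$ with $p_{k+1}:=(2p_k)^m$, except with probability $ne^{-c(\ln n)^2}$.

We have $4p_k\le2^{-m^k}$, so $p_k\le1/n$ for $k=\lceil\log_m\log_2n\rceil$. For this $k$ the conditional probabilities above sum to $o(1)$ over $n_0<v\le n$. Hence $B_{k+1}$ is empty with probability at least $1-C/x-o(1)$.

\medskip
\emph{Lower bound.} We look for a vertex with the smallest possible neighbourhood, an idea used for diameters in \cite{CGH}. Let $t=\lfloor t_n\rfloor-j$ and $B:=\{v:h_n(v)\le t\}$. By Theorem~\ref{thm:profile}, $|B|\le n/8$ with probability close to one when $j$ is large. Reveal $B$ by exploring from the root as before. The unrevealed slots, which include all slots of vertices outside $B$, are independent and uniform on the older vertices of depth at least $t$.

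Let $r:=\lfloor\log_m(\eps\ln n)\rfloor$ for a small constant $\eps>0$. In $(n/2,n]\setminus B$ choose disjoint sets $J_0,\dots,J_r$ with $|J_i|=\lfloor2^{i-r-4}n\rfloor$, such that every label in $J_i$ exceeds every label in $J_{i+1}$. Call $v\in J_0$ \emph{deep} if both of the following hold.
\begin{itemize}
\item Its first $r$ generations of out-edges form a complete $m$-ary tree, with generation $i$ contained in $J_i$.
\item No other slot points to generations $0,\dots,r-1$ of this tree.
\end{itemize}
The $r$-ball around a deep vertex avoids $B$, so its depth exceeds $t+r$. A given $v\in J_0$ is deep with probability at least
\[
\prod_{i=1}^r(2^{i-r-5})^{m^i}\cdot(1-3m^r/n)^{mn}\ge e^{-Cm^r}\ge n^{-C\eps}.
\]
For small $\eps$, the expected number of deep vertices is thus at least $n^{2/3}$.

A vertex belongs to generations $0,\dots,r-1$ of at most one deep vertex, which is found by following the unique incoming edges backwards. So changing one slot changes the number of deep vertices by at most two. By the bounded differences inequality \cite{McD}, there is a deep vertex with probability $1-o(1)$. Its depth is at least $t_n+\log_m\ln n-C-j$.\qed

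\subsection{Proof of Theorem \ref{thm:hubs}}

\emph{Degrees and labels.} Fix $0<\zeta<\min(\mu,1-\mu)$, and call $w$ \emph{central} if $n^\zeta\le w\le n^{1-\zeta}$. For $\lambda>1$, Chernoff's bound gives
\[
\Pp(\deg_n(w)\ge d)\le C\lambda^{-d}(n/w)^{m(\lambda-1)}.
\]
In particular, with high probability no degree exceeds $(\ln n)^2$. Take $d=\log_\theta n+O(1)$. Sum the bound over $w<n^\zeta$ with $\lambda<\theta$, or over $w>n^{1-\zeta}$ with $\lambda>\theta$. The result is at most a constant times $n$ to the power
\[
-\log_\theta\lambda+m(\lambda-1)+\gamma\big(1-m(\lambda-1)\big),
\]
where $\gamma=\zeta$ or $\gamma=1-\zeta$, respectively. This exponent vanishes at $\lambda=\theta$, where its derivative is $m(\mu-\gamma)$. So it is negative for a suitable $\lambda$, and with high probability all vertices of degree at least $d$ are central.

Let $w_1,\dots,w_k$ be distinct central vertices, let $d_i\le(\ln n)^2$, and put $\lambda_i:=m\ln(n/w_i)$. Each slot points to $w_i$ with probability $O(n^{-\zeta})$, and these probabilities sum to $\lambda_i+O(n^{-\zeta})$. Summing over the sets of slots that point to each $w_i$, we get, uniformly,
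\[
\Pp(\deg_n(w_i)=d_i,\ i\in[k])=(1+o(1))\prod_{i=1}^ke^{-\lambda_i}\frac{\lambda_i^{d_i}}{d_i!}.
\]
Let $L$ be an interval, and let $\Gamma$ be a gamma variable with shape $d+1$ and rate $m+1$. The expected number of central vertices of degree $d$ with $\ln(n/w)\in L$ is then
\[
(1+o(1))\,\frac{n\theta^{-d}}{m+1}\,\Pp\big(\Gamma\in L\cap[\zeta\ln n,(1-\zeta)\ln n]\big),
\]
and the joint factorial moments of such counts factorise asymptotically. For $d=\log_\theta n+O(1)$, the variable $\Gamma$ is asymptotically Gaussian with mean $(1-\mu)\ln n$ and variance $\sigma^2\ln n$. Also, the expected number of central vertices with degree in $[d,(\ln n)^2]$ is at most $(1+o(1))n\theta^{-d}$. The method of moments now gives the convergence in the theorem with $\alpha\ln v^{(i)}$ in place of $h_n(v^{(i)})$.

\medskip
\emph{Depths.} It suffices to show that, for a large constant $K$,
\begin{equation}\label{eq:hub}
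\Pp\big(|h_n(w)-\alpha\ln w|>K\ln\ln n\ \big|\ \deg_n(w)=d\big)\to0,
\end{equation}
uniformly over central $w$ and $d\le(\ln n)^2$. Indeed, the expected number of central vertices with degree in $[\log_\theta n-C,(\ln n)^2]$ is bounded. So with high probability none of them deviates by more than $K\ln\ln n=o(\sqrt{\ln n})$.

For the upper bound in \eqref{eq:hub}, we have $h_n(w)\le\hat h(w)$, and $\hat h(w)$ is independent of $\deg_n(w)$. Now apply \eqref{eq:tail}.

For the lower bound, condition on the set of slots that point to $w$. Every other slot hits a given target with its original probability times at most $1+2/w$. A path from $w$ to the root starts with a slot of $w$, or moves first to one of at most $d$ younger vertices. Let $\ell:=\alpha\ln w-K\ln\ln n$. By \eqref{eq:crude}, the conditional expected number of such paths of length at most $\ell$ is at most
\[
C(1+d)\,\ell^4\Lambda^{\ell}w^{-\beta}\le C(\ln n)^{6-K\ln\Lambda},
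\]
which tends to zero for large $K$.\qed

\end{document}
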